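\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bC{\mathbb{C}}
\def\bD{\mathbb{D}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\def\fm{\mathfrak{m}}
\def\e{\varepsilon}
\def\k{\kappa}
\newcommand{\les}{\lesssim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}

\begin{document}

\title{Non-Gaussian fluctuations for the number of local maxima\\
of a random logarithmic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
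\noindent In this article, we determine the fluctuations of the number $N_n$ of local maxima of the logarithmic potential of $n$ independent uniform points on the sphere. Holden, Peres and Zhai showed that the mean of $N_n$ has order $n/\log n$. We prove that $N_n$ fluctuates around $(3-2\sqrt2)n/\log n$ on the scale $n/\log^2 n$, and that the limit law is an explicit weighted sum of independent chi-square variables. Up to an error $O(n/\log^3 n)$ in $L^2$, the centered count is a deterministic multiple of the centered logarithmic energy of the points. We also treat more general densities, weighted counts, and the number of images formed by a gravitational lens of $n$ random stars at critical density.
\end{abstract}

\tableofcontents

\section{Introduction}

The equilibria of a field generated by point charges have been studied since Gauss and Maxwell. In two dimensions they are the critical points of a logarithmic potential. They occur as critical points of the norm of a polynomial, as the images formed by a gravitational lens, and as the points where the cells of a gravitational allocation meet. The extremal problem has a sharp answer in the case of lenses: Khavinson and Neumann \cite{KN06} proved that $n\geq 2$ point masses produce at most $5n-5$ images, and Rhie \cite{Rhie03} constructed lenses attaining this bound. The number of equilibria of a typical configuration is a different matter, and depends on how the randomness enters.

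\medskip

The classical random models are Gaussian. If $P$ is a Gaussian $SU(2)$ polynomial of degree $n$, then $|P(x)|(1+|x|^2)^{-n/2}$ has on average about $n/3$ local maxima \cite{DSZ04}. Nazarov, Sodin and Volberg \cite{NSV07} used the gradient flow of the analogous planar potential to allocate area to the zeros of a Gaussian entire function. The corresponding allocation to independent points was constructed in \cite{CPPR10} in dimensions $d\geq3$, and by Holden, Peres and Zhai \cite{HPZ21} on the sphere. In the latter case, the potential is
\[
V_n(p)=\sum_{k=1}^n\log|p-p_k|,\qquad p\in\bS^2\subset\bR^3,
\]
where $p_1,\ldots,p_n$ are independent and uniform on $\bS^2$. Addressing a question raised in \cite{NSV07}, it is shown in \cite{HPZ21} that the number $N_n$ of local maxima of $V_n$ satisfies
\begin{equation}
\label{HPZ}
\frac{cn}{\log n}\leq\bE[N_n]\leq \frac{Cn}{\log n}
\end{equation}
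for some constants $c,C>0$. To our knowledge, this is the most precise published result about $N_n$. It leaves open whether $N_n$ concentrates, and what the size and the law of its fluctuations are. The present article answers these questions.

\medskip

The same questions arise in stochastic microlensing. If $z_1,\ldots,z_n$ are independent and uniform in the unit disc $\bD\subset\bC$, the images of a source at the origin are the solutions of
\begin{equation}
\label{lens}
\bar x=\frac1n\sum_{k=1}^n\frac{1}{x-z_k}.
\end{equation}
Mean numbers of images in random star fields have been computed by Kac-Rice arguments in \cite{GSW03,PRT09}. The lens \eqref{lens} is at the critical density, where the mean deflection cancels the left-hand side in all of $\bD$, and the mean magnification which enters those computations is infinite.

\medskip

We treat both problems in one framework. Let $z_1,\ldots,z_n$ be independent points of $\bC$ with density $\rho$, and let
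\[
U_n(x)=\sum_{k=1}^n\log|x-z_k|-n\int_{\bC}\log|x-z|\,\rho(z)dz .
\]
Here $dz$ is the area measure. We identify $\bC$ with $\bR^2$, write $\ip{a}{b}={\rm Re}(\bar ab)$, and set
\[
g(x)=\int_{\bC}\frac{\rho(z)}{x-z}dz,\qquad K(x,z)=\frac1{x-z}-g(x).
\]

\noindent{\bf Assumption A.}\\
(a) $\rho(z)\leq C(1+|z|)^{-4}$ on $\bC$;\\
(b) $\rho\geq\rho_0>0$ on $\bD$;\\
(c) $g\in C^2(\bD)$, with bounded derivatives of orders $1$ and $2$.

\medskip

This assumption is in force in the whole article. It implies that $\k:=\bar\partial g=\pi\rho$ is Lipschitz on $\bD$. For second moments we need one more condition.

\medskip

\noindent{\bf Assumption B.} There is a constant $C$ such that for $n\geq3$, almost surely, for every $a\in\bC$ the equation $\sum_{k}K(x,z_k)=a$ has at most $Cn$ solutions in $\bD$.

\begin{remark}
\label{rem-ex}
Both assumptions hold in the following two cases:
\[
\mbox{(S)}\quad \rho(z)=\frac1{\pi(1+|z|^2)^2},\quad g(x)=\frac{\bar x}{1+|x|^2};
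\qquad
\mbox{(L)}\quad \rho=\frac1\pi1_{\bD},\quad g(x)=\bar x\ \mbox{ on }\bD.
\]
Assumption A is clear. For Assumption B, we use Theorem 1 of \cite{KN06}: if $r$ is a rational function of degree $m\geq2$, then $\bar x=r(x)$ has at most $5m-5$ solutions in $\bC$. The function $R(x)=\frac1n\big(\sum_k(x-z_k)^{-1}-a\big)$ has degree $n$, and our equation is $R=g$. In case (L) we take $r=R$. In case (S) we take $r=R/(1-xR)$. Its degree is at most $n+1$, and it is at least $2$ because $R=r/(1+xr)$ has degree $n\geq3$. Hence there are at most $5n$ solutions, and in case (S) this bound holds in all of $\bC$.
\end{remark}

For a Lipschitz function $f:\bD\to\bR$, we consider the weighted count
\[
M_n(f)=\sum_{x}f(x),\qquad\mbox{where $x$ runs over the local maxima of $U_n$ in $\bD$.}
\]
Its mean involves the function
\begin{equation}
\label{def-omega}
\omega(x)=\lim_{r\to0}\left\{\frac1{\k(x)}\int_{|z-x|>r}|K(x,z)|^2\rho(z)dz+\log\big(\k(x)r^2\big)\right\},\qquad x\in\bD,
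\end{equation}
and the constants
\[
c_1=3-2\sqrt2,\qquad c_2=2\int_0^\infty e^{-t}J_2(t)\Big(\gamma+\log\frac t2\Big)\frac{dt}{t},
\]
where $J_\nu$ is the Bessel function and $\gamma$ is Euler's constant. Its fluctuations involve the $U$-statistic
\[
H_n(f)=\frac1n\sum_{j\neq k}h_f(z_j,z_k),\qquad
h_f(z,z')=\frac1\pi\int_{\bD}f(x)\ip{K(x,z)}{K(x,z')}\,dx.
\]
Let $(\mu_j)_{j\geq1}$ be the eigenvalues of the Hilbert-Schmidt operator on $L^2(\rho)$ with kernel $h_f$, let $(Z_j)_{j\geq1}$ be independent standard normal variables, and define
\[
\cX(f)=\sum_{j\geq1}\mu_j(Z_j^2-1).
\]

Our results are the following. The first one provides the centering, with the precision required by the second.

\begin{theorem}[Expansion of the mean]
\label{th-mean}
As $n\to\infty$,
\[
\bE[M_n(f)]=\frac{c_1n}{\log n}\int_{\bD}f\rho\,dx+\frac{n}{\log^2n}\int_{\bD}(c_2-c_1\omega)f\rho\,dx+o\Big(\frac n{\log^2n}\Big).
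\]
\end{theorem}

\begin{theorem}[Non-central limit theorem]
\label{th-nclt}
The estimate
\begin{equation}
\label{reduction}
\Big\|M_n(f)-\bE[M_n(f)]+\frac{c_1n}{\log^2n}H_n(f)\Big\|_q\leq \frac{Cn}{\log^3n}
\end{equation}
holds with $q=1$, and under Assumption B it holds with $q=2$. Consequently,
\[
\frac{\log^2n}{n}\big(M_n(f)-\bE[M_n(f)]\big)\stackrel{d}{\to}-c_1\cX(f).
\]
The limit is not Gaussian if $f\not\equiv0$. Under Assumption B, the variance of the left-hand side converges to $2c_1^2\sum_j\mu_j^2$.
\end{theorem}

\begin{theorem}[The sphere]
\label{th-sphere}
Let $\cE_n=-\sum_{j\neq k}\log|p_j-p_k|$ be the logarithmic energy of the points. Then
\[
\Big\|N_n-\bE[N_n]+\frac{2c_1}{\log^2n}\big(\cE_n-\bE[\cE_n]\big)\Big\|_2\leq\frac{Cn}{\log^3n},
\qquad
\Var(N_n)\sim\frac{2c_1^2n^2}{\log^4n},
\]
and
\[
\frac{\log^2n}{n}\Big(N_n-\frac{c_1n}{\log n}\Big)\stackrel{d}{\to}
c_1+c_2-c_1\sum_{j\geq1}\frac{\chi^2_{2j+1}-(2j+1)}{j(j+1)},
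\]
where the $\chi^2_{2j+1}$ are independent chi-square variables with $2j+1$ degrees of freedom.
\end{theorem}

\begin{theorem}[The critical lens]
\label{th-lens}
Let $I_n$ be the number of solutions of \eqref{lens}, and let $(\mu_j)$ and $\cX(1)$ correspond to case {\rm (L)} and $f=1$. Then
$\Var(I_n)\sim8c_1^2\big(\sum_j\mu_j^2\big)n^2/\log^4n$, and
\[
\frac{\log^2n}{n}\Big(I_n-n-\frac{2c_1n}{\log n}\Big)\stackrel{d}{\to}3c_1+2c_2-2c_1\cX(1).
\]
\end{theorem}

The proofs start from the Kac-Rice method (see \cite{AW09}). We first show that nondegenerate maxima are stable under small shifts of the gradient. This allows us to replace $M_n(f)$ by the spatial integral of a bounded function of the gradient and the Hessian, and no Kac-Rice formula for pairs of nearby maxima is needed. By Fourier inversion, the integrand is a superposition of products of $n$ independent factors. The key estimate (Proposition \ref{key}) expands the characteristic function of one factor. The individual terms of the gradient have infinite variance, so we linearize the factors in $L^{3/2}$. In the resulting expansion of the covariance, the odd terms cancel and the quadratic term dominates all the others.

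\begin{remark}
a) The following heuristic, which is not used in the proofs, explains Theorem \ref{th-nclt}. The field $n^{-1/2}\nabla U_n(x)$ is approximately Gaussian with variance $\k(x)\log n$, and all dyadic scales contribute equally. If the macroscopic scales contribute $G(x)$, the density of maxima near $x$ is multiplied by about $\exp(-|G(x)|^2/(\k(x)\log n))$. The leading fluctuation is therefore quadratic in $G$, and $H_n(f)$ is a renormalized version of $\pi^{-1}\int f|G|^2dx$.

\medskip

b) The logarithmic variance of the gradient and the Cauchy law of the traceless part of the Hessian are classical in lensing \cite{NO84,KBP86,PRT09}, and they account for the leading term of the mean. The reduction of a functional to its lowest non-vanishing chaos goes back to \cite{DM79,Taqqu79}, and it was used in \cite{MPRW16} to obtain a non-Gaussian limit for nodal lengths. The underlying fields in those three works are Gaussian.
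\end{remark}

The rest of the article has four sections. Section \ref{sec-prelim} collects elementary facts about critical points and about the kernel $K$. The regularization is carried out in Section \ref{sec-reg}, and the key estimate is proved in Section \ref{sec-key}. Section \ref{sec-proofs} contains the proofs of the four theorems. The identities for Bessel functions that we use are listed in Appendix \ref{app}.

\medskip

Throughout, $n$ is large, $L=\log n$, $B(x,r)$ is an open disc, and $\|\cdot\|_q$ is the norm of $L^q(\bP)$. The constants implicit in $\les$ and $O(\cdot)$ depend only on $\rho$ and $f$.

\section{Preliminaries}
\label{sec-prelim}

In this section, we describe the local maxima as zeros of a random field, and we record some estimates for this field.

\subsection{Critical points}

For $x\in\bD\setminus\{z_1,\ldots,z_n\}$, let
\[
F(x)=\frac1{\sqrt n}\sum_{k=1}^nK(x,z_k),\qquad
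S(x)=\frac1n\sum_{k=1}^n\Big(\frac1{(x-z_k)^2}-b(x)\Big),
\]
where
\begin{equation}
\label{def-b}
b(x)=-\partial g(x)={\rm p.v.}\int_{\bC}\frac{\rho(z)}{(x-z)^2}dz .
\end{equation}
The function $b$ is bounded and Lipschitz on $\bD$. We have $2\partial U_n=\sqrt nF$, and the real differential of $F$ is
\begin{equation}
\label{DF}
DF(x)v=-\sqrt n\big(S(x)v+\k(x)\bar v\big),\qquad v\in\bC .
\end{equation}
Hence $\det DF=n(|S|^2-\k^2)$, and the Hessian of $U_n$ has eigenvalues $n(-\k\pm|S|)$.

\begin{lemma}
\label{sard}
Let $g_0$ be a deterministic $C^1$ function on an open set of $\bC$. Almost surely, the differential of $\sum_k(x-z_k)^{-1}-g_0(x)$ is invertible at every zero of this function.
\end{lemma}

\begin{proof}
Condition on $z_2,\ldots,z_n$ and let $R(x)=\sum_{k\geq2}(x-z_k)^{-1}-g_0(x)$. At a zero we have $R(x)\neq0$, and near it the function equals $\frac{R(x)}{x-z_1}\big(x+1/R(x)-z_1\big)$. The zero is thus degenerate only if $z_1$ is a critical value of $x\mapsto x+1/R(x)$. By Sard's theorem, this has probability $0$.
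\end{proof}

It follows that almost surely the local maxima of $U_n$ in $\bD$ are the points where $F=0$ and $|S|<\k$. To count such points, we use a consequence of the inverse function theorem: if $\Phi:O\to\bC$ is $C^1$ on an open set $O$, then
\begin{equation}
\label{count}
\#\{x\in O:\Phi(x)=a,\ \det D\Phi(x)\neq0\}\leq\liminf_{s\to0}\frac1{\pi s^2}\int_O1_{\{|\Phi-a|<s\}}|\det D\Phi|\,dx.
\end{equation}

\begin{lemma}
\label{smallball}
Uniformly in $|x|\leq2$, $a\in\bC$ and $s>0$,
\[
\bP\Big(\Big|\frac1{\sqrt n}\sum_{k=1}^n\frac1{x-z_k}-a\Big|<s\ \Big|\ z_1\Big)\les s^2 .
\]
\end{lemma}

\begin{proof}
The variable $(x-z_k)^{-1}$ has density $v\mapsto\rho(x-1/v)|v|^{-4}$, which is uniformly bounded by Assumption A(a). By \cite{BC14}, a sum of $m$ independent vectors in $\bR^2$ with densities bounded by $A$ has a density bounded by $eA/m$. We apply this to the terms with $k\geq2$.
\end{proof}

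\subsection{Moment estimates}

For $x,y\in\bD$, let $W_x(z)=1+|x-z|^{-1}$ and $\ell(x,y)=\log(4/|x-y|)$. Then $|K(x,\cdot)|\les W_x$. Since $\rho$ is bounded,
\begin{equation}
\label{W}
\int W_x^{15/8}\rho\les1,\qquad
\int W_xW_y\,\rho\les\ell(x,y),\qquad
\int(W_xW_y)^{5/4}\rho\les|x-y|^{-1/2}.
\end{equation}
Viewing $K$ as a column vector, we define the $2\times2$ matrix
$\Sigma(x,y)=\bE[K(x,z_1)K(y,z_1)^T]$. By \eqref{W}, its operator norm is at most $C_0\ell(x,y)$ for some constant $C_0$.

Similarly, $|h_f(z,z')|\les1+\log_+(1/|z-z'|)$, so $h_f$ has finite moments of all orders under $\rho\otimes\rho$. Moreover $\int h_f(z,z')\rho(z')dz'=0$, because $K(x,z_1)$ is centered. The limit theorem for degenerate $U$-statistics with square-integrable kernels (Section 5.5.2 of \cite{Serfling80}) gives
\begin{equation}
\label{Ustat}
H_n(f)\stackrel{d}{\to}\cX(f).
\end{equation}
For functions $A,A'$ on $\bD$ with values in the symmetric $2\times2$ matrices, let
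\[
\cB(A,A')=\int_{\bD}\int_{\bD}f(x)f(y)\,{\rm tr}\big(A(x)\Sigma(x,y)A'(y)\Sigma(x,y)^T\big)dxdy .
\]
This bilinear form is symmetric. Denoting the identity matrix by ${\rm Id}$, we have by Fubini's theorem
\begin{equation}
\label{varH}
\Var\big(H_n(f)\big)=\frac{2(n-1)}{n}\sum_j\mu_j^2=\frac{2(n-1)}{\pi^2n}\,\cB({\rm Id},{\rm Id}).
\end{equation}

\section{Regularization of the number of maxima}
\label{sec-reg}

In this section, we approximate $M_n(f)$ by a spatial integral. We fix the parameters
\begin{equation}
\label{param}
c_0=\frac{\pi\rho_0}{10},\quad \beta=\min\Big(10^{-4},\frac{c_0}{16C_0}\Big),\quad
\delta=n^{-\beta},\quad\e=\delta^5,\quad\Lambda=\delta^{-22},
\end{equation}
and we let $D_n=\{|x|\leq1-\delta\}$. Note that $\Lambda\leq n^{0.0022}$. For $a\in\bC$, let
\[
\cZ(a)=\{x\in\bD:F(x)=a,\ |S(x)|<\k(x)\},\qquad M(a)=\sum_{x\in\cZ(a)}f(x),
\]
so that $M_n(f)=M(0)$ almost surely. Let $T(x)=\sum_k(\sqrt n|x-z_k|)^{-3}$. We say that $x\in\bD$ is {\em bad} if
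\[
x\notin D_n,\qquad\mbox{or}\qquad\k(x)-|S(x)|<2\delta,\qquad\mbox{or}\qquad T(x)>1/\delta .
\]

\begin{lemma}
\label{bad}
Uniformly in $a\in\bC$, we have $\bE[\#\cZ(a)]\les n$, and the expected number of bad points in $\cZ(a)$ is $O(n\delta^{2/3})$.
\end{lemma}

\begin{proof}
Let $O$ be either $\bD$ or one of the three open sets which define the bad points. By \eqref{count} and Fatou's lemma,
\[
\bE[\#(\cZ(a)\cap O)]\leq\sup_{s>0}\frac n{\pi s^2}\int_{\bD}\bE\Big[1_{\{x\in O\}}\big(\k(x)^2-|S(x)|^2\big)_+1_{\{|F(x)-a|<s\}}\Big]dx .
\]
For $O=\bD$, Lemma \ref{smallball} gives the bound $O(n)$. The first bad set has area $O(\delta)$, and on the second one $(\k^2-|S|^2)_+\les\delta$. Each of them therefore contributes $O(n\delta)$. For the third set, we use
\[
1_{\{T(x)>1/\delta\}}\leq\sum_{k=1}^n\min\big(1,\delta(\sqrt n|x-z_k|)^{-3}\big).
\]
The $k$-th term depends only on $z_k$ and has mean $O(\delta^{2/3}/n)$. Applying Lemma \ref{smallball} conditionally on $z_k$, we obtain the bound $O(n\delta^{2/3})$.
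\end{proof}

\begin{lemma}
\label{stable}
If $|a|<\delta^4/2$, then $\bE|M(a)-M(0)|\les n\delta^{2/3}$.
\end{lemma}

\begin{proof}
By linearity we may assume that $f\geq0$. Let $(a_1,a_2)$ be $(0,a)$ or $(a,0)$. Take a point $x\in\cZ(a_1)$ which is not bad, and let $\Delta_x=B(x,\delta^3n^{-1/2})\subset\bD$.

Since $T(x)\leq1/\delta$, every $z_k$ is at distance at least $\delta^{1/3}n^{-1/2}$ from $x$. Hence $T\leq8/\delta$ and $|\nabla S|\les\sqrt n/\delta$ on $\Delta_x$. The oscillations of $S$ and $\k$ on $\Delta_x$ are then $O(\delta^2)$, so that $\k-|S|\geq\delta$ on $\Delta_x$. Integrating \eqref{DF} along a segment, we get
\[
|F(y)-F(y')|\geq\delta\sqrt n\,|y-y'|\qquad\mbox{for all $y,y'\in\Delta_x$.}
\]
Thus $F$ is injective and open on $\Delta_x$, and $F(\Delta_x)\supset B(a_1,\delta^4)$. There is therefore a unique point $x'\in\Delta_x\cap\cZ(a_2)$, and $|x'-x|<\frac12\delta^3n^{-1/2}$.

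The map $x\mapsto x'$ is injective. Indeed, if $x'=y'$ then $y\in\Delta_x$ and $F(y)=F(x)$, so $y=x$. Since $f$ is Lipschitz and non-negative,
\[
M(a_1)-M(a_2)\leq Cn^{-1/2}\#\cZ(a_1)+C\,\#\{\mbox{bad points of }\cZ(a_1)\}.
\]
We conclude by using both choices of $(a_1,a_2)$ and Lemma \ref{bad}.
\end{proof}

Let $w(s)=(1-|s|^2)_+$ for $s\in\bC$. Its Fourier transform $\widehat w$ is radial and satisfies $|\widehat w(\eta)|\les(1+|\eta|)^{-5/2}$; see \eqref{A3}. We introduce the signed measure
\[
\fm(d\xi,d\eta)=(2\pi)^{-4}e^{-\e^2|\xi|^2/4}\,\widehat w(\eta)\,1_{\{|\xi|\leq\Lambda,\,|\eta|\leq\Lambda\}}d\xi d\eta
\]
on $\bC^2$, and the real random variables
\[
Y(x)=\int e^{i\ip{\xi}{F(x)}+i\ip{\eta}{S(x)/\k(x)}}d\fm,\qquad
\widetilde M=n\int_{D_n}f(x)\k(x)^2Y(x)dx .
\]
Note that $|Y(x)|\les\e^{-2}=\delta^{-10}$.

\begin{proposition}
\label{reg}
We have $\|M_n(f)-\widetilde M\|_1\les n\delta^{2/3}$. Under Assumption B, we also have $\|M_n(f)-\widetilde M\|_2\les n\delta^{1/3}$.
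\end{proposition}

\begin{proof}
Let $\varphi(a)=(\pi\e^2)^{-1}e^{-|a|^2/\e^2}$. By the area formula,
\[
M':=\int_{\bC}\varphi(a)\sum_{x\in\cZ(a)\cap D_n}f(x)\,da=n\int_{D_n}f\k^2\,\varphi(F)\,w(S/\k)\,dx .
\]
The density $\varphi$ gives mass $e^{-1/(4\delta^2)}$ to $\{|a|\geq\delta^4/2\}$. Hence Lemmas \ref{bad} and \ref{stable} imply that $\|M(0)-M'\|_1\les n\delta^{2/3}$. Under Assumption B we have $|M(0)-M'|\les n$, and therefore $\|M(0)-M'\|_2^2\les n^2\delta^{2/3}$. Finally, by Fourier inversion,
\[
|\varphi(F)w(S/\k)-Y|\les\e^{-2}\big(\Lambda^{-1/2}+e^{-\e^2\Lambda^2/4}\big)\les\delta,
\]
so that $|M'-\widetilde M|\les n\delta$.
\end{proof}

\section{Characteristic function of the gradient and the Hessian}
\label{sec-key}

In this section, we prove the key estimate. We assume that $x\in D_n$ and $0<|\xi|,|\eta|\leq\Lambda$, and we omit the argument $x$ of $\k$, $g$ and $b$. Let
\[
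\alpha(z)=\frac1{\sqrt n}\ip{\xi}{K(x,z)}+\frac1{n\k}\ip{\eta}{(x-z)^{-2}-b},\qquad
\phi=\bE\big[e^{i\alpha(z_1)}\big].
\]
Then $Y(x)=\int\prod_{k=1}^ne^{i\alpha(z_k)}d\fm$.

\begin{lemma}
\label{lin}
The function $u=\sqrt n(e^{i\alpha}-1)-i\ip{\xi}{K(x,\cdot)}$ satisfies $|u|\les\Lambda^2n^{-1/8}W_x^{5/4}$. In particular,
$\|u\|_{L^{3/2}(\rho)}\les\Lambda^2n^{-1/8}$ and $|1-\phi|\les\Lambda^2n^{-5/8}$.
\end{lemma}

\begin{proof}
Where $W_x\leq\sqrt n$, we have $|\alpha|\les\Lambda W_x/\sqrt n$, and Taylor's formula gives $|u|\les\Lambda^2W_x^2/\sqrt n$. Where $W_x>\sqrt n$, we have $|u|\les\sqrt n+\Lambda W_x\les\Lambda W_x$. In both cases $|u|\les\Lambda^2W_x(W_x/\sqrt n)^{1/4}$. The last two bounds follow from \eqref{W} and the identity $\sqrt n(\phi-1)=\bE[u(z_1)]$.
\end{proof}

We write $\lambda(x)=\log\big(2/(1-|x|)\big)$.

\begin{proposition}
\label{key}
For $j\in\{0,2\}$, we have $\phi^{n-j}=e^{-\Psi}\big(1+O(n^{-1/5})\big)$, where
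\[
\Psi=|\eta|+\frac{\k}{4}|\xi|^2\big(L+\cR_n(x,\xi,\eta)\big)
\]
has the following properties:\\
{\rm (a)} $\Psi$ is even in $\xi$, and ${\rm Re}\,\Psi\geq c_0L|\xi|^2-1$;\\
{\rm (b)} $|\cR_n(x,\xi,\eta)|\les\lambda(x)+\big|\log|\eta|\big|+\log_+|\xi|$;\\
{\rm (c)} for fixed $x\in\bD$ and $\xi,\eta\neq0$, $\cR_n(x,\xi/\sqrt L,\eta)$ converges as $n\to\infty$. The limit depends on $\xi$ only through its direction, and its average over this direction is
$\omega(x)+\log(2/|\eta|)-\gamma$.
\end{proposition}

\begin{proof}
Let $\psi(t)=1-e^{it}+it$ and $B=B(x,n^{-1/4})\subset\bD$. By \eqref{def-b}, ${\rm p.v.}\int\alpha\rho=0$, and hence
\[
n(1-\phi)=n\int_{B^c}\psi(\alpha)\rho\,dz+n\,{\rm p.v.}\int_B\psi(\alpha)\rho\,dz .
\]

{\em Step 1.} (distant points) On $B^c$ we have $|\alpha|\les\Lambda W_x/\sqrt n$, so
\[
n\psi(\alpha)=\tfrac12\ip{\xi}{K(x,\cdot)}^2+O(\Lambda^3n^{-1/2}W_x^3).
\]
Since $\int_{B^c}W_x^3\rho\les n^{1/4}$,
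\[
n\int_{B^c}\psi(\alpha)\rho\,dz=\tfrac12Q+O(\Lambda^3n^{-1/4}),\qquad Q:=\int_{B^c}\ip{\xi}{K(x,z)}^2\rho(z)dz .
\]
Write $v=(x-z)^{-1}$. Over an annulus $r_1<|z-x|<r_2$, the integral of $\ip{\xi}{v}$ is zero and that of $\ip{\xi}{v}^2$ is $\pi|\xi|^2\log(r_2/r_1)$. Taking $r_1=n^{-1/4}$ and $r_2=\delta$, we obtain
\begin{equation}
\label{Qlow}
Q\geq\pi\rho_0\big(\tfrac14-\beta\big)L|\xi|^2\geq2c_0L|\xi|^2 .
\end{equation}
Now take $r_2=1-|x|$. On this annulus, $\ip{\xi}{K(x,z)}^2\rho(z)=\ip{\xi}{v}^2\rho(x)+O(|\xi|^2|v|)$, and the region $|z-x|>1-|x|$ contributes $O(|\xi|^2\lambda(x))$ to $Q$. Therefore
\begin{equation}
\label{Qexp}
\tfrac12Q=\frac\k4|\xi|^2\Big(\frac L2+q_n\Big),\qquad|q_n|\les\lambda(x),
\end{equation}
where $q_n$ depends only on $x$ and the direction of $\xi$, and converges as $n\to\infty$. Averaging over the direction, we see that the limit \eqref{def-omega} exists, and that the average of $\lim_nq_n$ is $\omega(x)-\log\k$.

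\medskip

{\em Step 2.} (nearby points) Let $\zeta=\eta/\k$ and $\alpha_0=n^{-1/2}\ip{\xi}{v}+n^{-1}\ip{\zeta}{v^2}$. Then $|\alpha-\alpha_0|\les\Lambda n^{-1/2}$. We have $|\psi'(t)|\leq\min(2,|t|)$ and $|\psi(t)|\leq2\min(|t|,t^2)$. Treating separately the cases $|v|\leq\sqrt n$ and $|v|>\sqrt n$, we find that on $B$
\[
|\psi(\alpha)-\psi(\alpha_0)|\les\Lambda^2|v|/n,\qquad|\psi(\alpha_0)|\,|\rho(z)-\rho(x)|\les\Lambda^2|v|/n .
\]
Moreover, $\int_B|v|dz\les n^{-1/4}$ and ${\rm p.v.}\int_B\alpha_0dz=0$. We change variables to $y=v/\sqrt n$ and symmetrize under $y\mapsto-y$. This gives
\[
n\,{\rm p.v.}\int_B\psi(\alpha)\rho\,dz=\rho(x)I+O(\Lambda^2n^{-1/4}),\qquad
I:=\int_{|y|>n^{-1/4}}\Big(1-\cos\ip{\xi}{y}\,e^{i\ip{\zeta}{y^2}}\Big)\frac{dy}{|y|^4}.
\]
Clearly ${\rm Re}\,I\geq0$.

\medskip

{\em Step 3.} (computation of $I$) Let $s_0=|\zeta|n^{-1/2}$, $s_1=|\zeta|/|\xi|^2$ and $\vartheta=\arg\zeta-2\arg\xi$. We write
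\[
1-\cos\ip{\xi}{y}=\tfrac12\ip{\xi}{y}^21_{\{|\xi||y|<1\}}+r_\xi(y).
\]
Using polar coordinates, \eqref{A1} and the substitution $t=|\zeta||y|^2$, we obtain
\begin{align*}
I={}&\pi|\zeta|\int_{s_0}^\infty\frac{1-J_0(t)}{t^2}dt
+\frac\pi4|\xi|^2\int_{s_0}^{s_1}\big(J_0(t)+iJ_1(t)\cos\vartheta\big)\frac{dt}t\\
&+\int_{|y|>n^{-1/4}}r_\xi(y)e^{i\ip{\zeta}{y^2}}\frac{dy}{|y|^4}.
\end{align*}
Extending the last integral to $\bC$ changes it by $O(\Lambda^4n^{-1/2})$. We denote the extended integral by $\frac\pi4|\xi|^2G$. By scaling, $G$ is the Fourier transform at $\zeta/|\xi|^2$ of the image under $y\mapsto y^2$ of the integrable density $\frac4\pi r_{\xi/|\xi|}(y)|y|^{-4}$. Thus $G$ is bounded, and by the Riemann-Lebesgue lemma it tends to $0$ when $\xi\to0$ along a ray. By \eqref{A2},
\begin{equation}
\label{Iexp}
\rho(x)I=|\eta|+\frac\k4|\xi|^2\Big(\frac L2+E\Big)+O(\Lambda^4n^{-1/2}),
\end{equation}
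where
\[
E=\log\frac{2\k}{|\eta|}-\gamma-\int_{s_1}^\infty J_0(t)\frac{dt}t+i\cos\vartheta\int_0^{s_1}J_1(t)\frac{dt}t+G .
\]
The function $E$ does not depend on $n$ and is even in $\xi$. The integral of $J_0$ is $O(1+\log_+(1/s_1))$, so $|E|\les1+|\log|\eta||+\log_+|\xi|$. When $\xi\to0$ along a ray, $E$ tends to $\log(2\k/|\eta|)-\gamma+i\cos\vartheta$, and $\cos\vartheta$ has average zero over the direction of $\xi$.

\medskip

{\em Step 4.} (conclusion) We define $\cR_n=q_n+E$. Then $\Psi=\frac12Q+\rho(x)I+O(\Lambda^4n^{-1/2})$, and properties (a)--(c) follow from \eqref{Qlow}--\eqref{Iexp}. By Steps 1 and 2, $n(1-\phi)=\Psi+O(n^{-1/5})$. Finally, Lemma \ref{lin} gives $(n-j)\log\phi=-n(1-\phi)+O(\Lambda^4n^{-1/4})$.
\end{proof}

We record three consequences. First, since $\widehat w$ is integrable,
\begin{equation}
\label{mom}
\int|\xi|^je^{-c_0L|\xi|^2/2}\,d|\fm|\les L^{-1-j/2},\qquad 0\leq j\leq4 .
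\end{equation}
Second, let $\Psi_0=|\eta|+\k L|\xi|^2/4$. Both $\Psi$ and $\Psi_0$ satisfy the lower bound in (a), so by (b)
\begin{equation}
\label{diff}
|e^{-\Psi}-e^{-\Psi_0}|\les|\xi|^2\big(\lambda(x)+\big|\log|\eta|\big|+\log_+|\xi|\big)e^{-c_0L|\xi|^2}.
\end{equation}
Third, Gaussian integration in $\xi$ and \eqref{A4} give
\begin{equation}
\label{gauss}
\k^2\int e^{-\Psi_0}d\fm=\frac{c_1\rho(x)}{L}+O(\delta),\qquad
\k^2\int\xi\xi^Te^{-\Psi_0}d\fm=\frac{2c_1}{\pi L^2}{\rm Id}+O(\delta).
\end{equation}
The errors here come from the cutoff at $\Lambda$ and from the factor $e^{-\e^2|\xi|^2/4}$.

\section{Proofs of the main results}
\label{sec-proofs}

We now combine Propositions \ref{reg} and \ref{key}. Since $\delta$ is a negative power of $n$, errors of size $O(\delta^{1/3})$ are smaller than any power of $1/L$.

\subsection{Expansion of the mean}

\begin{proof}[Proof of Theorem \ref{th-mean}]
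By Propositions \ref{reg} and \ref{key}, together with \eqref{mom} and \eqref{gauss},
\[
\frac1n\bE[M_n(f)]=\frac{c_1}L\int_{\bD}f\rho\,dx+\int_{D_n}f\k^2\int\big(e^{-\Psi}-e^{-\Psi_0}\big)d\fm\,dx+O(\delta^{2/3}).
\]
In the second term we replace $\xi$ by $\xi/\sqrt L$, which produces a factor $1/L$. After this substitution, $L(e^{-\Psi}-e^{-\Psi_0})$ converges pointwise to
\[
-\frac\k4|\xi|^2\,\cR_\infty\,e^{-|\eta|-\k|\xi|^2/4},
\]
where $\cR_\infty$ is the limit in Proposition \ref{key}(c). The bound \eqref{diff} allows us to use dominated convergence in $(x,\xi,\eta)$. We have
$(2\pi)^{-2}\int\frac\k4|\xi|^2e^{-\k|\xi|^2/4}d\xi=(\pi\k)^{-1}$. Hence, by (c) and \eqref{A4}, $L^2$ times the second term converges to
\[
-\int_{\bD}f\rho\int_0^\infty2e^{-t}J_2(t)\Big(\omega(x)+\log\frac2t-\gamma\Big)\frac{dt}t\,dx
=\int_{\bD}(c_2-c_1\omega)f\rho\,dx .\qedhere
\]
\end{proof}

\subsection{Non-central limit theorem}

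\begin{proof}[Proof of Theorem \ref{th-nclt}]
Define $A(x)=\k(x)^2\int\xi\xi^Te^{-\Psi}d\fm$ for $x\in D_n$, and $A(x)=0$ for $x\in\bD\setminus D_n$. Let $A_0=\frac{2c_1}{\pi L^2}{\rm Id}$. Then
\begin{equation}
\label{AA0}
|A(x)-A_0|\les\lambda(x)L^{-3}\qquad\mbox{for all $x\in\bD$.}
\end{equation}
On $D_n$, this follows from \eqref{diff} and \eqref{gauss}. On $\bD\setminus D_n$, it holds because $\lambda\geq\beta L$.

\medskip

{\em Step 1.} (two-point function) Let $x,y\in D_n$ with $|x-y|\geq\delta^{15}$. We mark with a prime the quantities of Section \ref{sec-key} associated with $(y,\xi',\eta')$, and we set $\Gamma=\xi^T\Sigma(x,y)\xi'$. We have $\ell(x,y)\leq16\beta L$, so the choice of $\beta$ in \eqref{param} ensures that
\begin{equation}
\label{Gamma}
|\Gamma|\leq C_0\ell(x,y)|\xi||\xi'|\leq\tfrac12c_0L\big(|\xi|^2+|\xi'|^2\big).
\end{equation}
By Lemma \ref{lin} and \eqref{W},
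\[
n\Big(\bE\big[e^{i\alpha(z_1)+i\alpha'(z_1)}\big]-\phi\phi'\Big)=-\Gamma+O\big(\Lambda^4n^{-1/8}|x-y|^{-1/2}\big)=-\Gamma+O(n^{-1/10}).
\]
Since $|\Gamma|\les\Lambda^2L$ and $|1-\phi\phi'|\les\Lambda^2n^{-5/8}$, Proposition \ref{key} yields
\[
\Big(\bE\big[e^{i\alpha(z_1)+i\alpha'(z_1)}\big]\Big)^n=e^{-\Psi-\Psi'-\Gamma}\big(1+O(n^{-1/10})\big).
\]
Using Proposition \ref{key}(a), \eqref{Gamma} and \eqref{mom} to integrate the error, we obtain
\[
\Cov\big(Y(x),Y(y)\big)=\iint e^{-\Psi-\Psi'}\big(e^{-\Gamma}-1\big)\,d\fm\,d\fm'+O(n^{-1/10}).
\]
We expand $e^{-\Gamma}-1=-\Gamma+\frac12\Gamma^2-\frac16\Gamma^3+O(\Gamma^4e^{|\Gamma|})$. The terms of orders $1$ and $3$ integrate to zero, since $\Psi$ and $\fm$ are even in $\xi$. By \eqref{Gamma} and \eqref{mom}, the remainder contributes $O(\ell(x,y)^4L^{-6})$. Hence
\begin{align*}
&\k(x)^2\k(y)^2\,\Cov\big(Y(x),Y(y)\big)\\
&\qquad=\tfrac12{\rm tr}\big(A(x)\Sigma(x,y)A(y)\Sigma(x,y)^T\big)+O\big(\ell(x,y)^4L^{-6}\big).
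\end{align*}

{\em Step 2.} (variance) The pairs with $|x-y|<\delta^{15}$ form a set of measure $O(\delta^{30})$, and $|Y|\les\delta^{-10}$. They contribute $O(\delta^{10})$ to $\Var(\widetilde M/n)$. They also contribute $O(\delta^{10})$ to $\cB(A,A)$, because $A$ is bounded. Integrating the estimate of Step 1, we get
\begin{equation}
\label{varM}
\Var(\widetilde M/n)=\tfrac12\cB(A,A)+O(L^{-6}).
\end{equation}

{\em Step 3.} (covariance with the $U$-statistic) Let $x\in D_n$. By exchangeability, and since $h_f$ is centered in each variable,
\[
\bE\big[Y(x)H_n(f)\big]=(n-1)\int\phi^{n-2}\,\bE\Big[\big(e^{i\alpha(z_1)}-1\big)\big(e^{i\alpha(z_2)}-1\big)h_f(z_1,z_2)\Big]d\fm .
\]
We apply Lemma \ref{lin} and H\"older's inequality with exponents $3/2$ and $3$. Up to an error $O(\Lambda^4n^{-1/8})$, $n$ times the inner expectation equals
\[
-\bE\big[\ip{\xi}{K(x,z_1)}\ip{\xi}{K(x,z_2)}h_f(z_1,z_2)\big]
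=-\frac1\pi\int_{\bD}f(y)\,\xi^T\Sigma(x,y)\Sigma(x,y)^T\xi\,dy .
\]
By Proposition \ref{key} and \eqref{mom}, it follows that
\begin{equation}
\label{covMH}
\Cov\big(\widetilde M/n,H_n(f)\big)=-\frac1\pi\cB(A,{\rm Id})+O(n^{-1/10}).
\end{equation}

{\em Step 4.} (conclusion) Combining \eqref{varH}, \eqref{varM} and \eqref{covMH}, we find
\[
\Var\Big(\frac{\widetilde M}n+\frac{c_1}{L^2}H_n(f)\Big)=\tfrac12\cB(A-A_0,A-A_0)+O(L^{-6}).
\]
By \eqref{AA0}, the right-hand side is $O(L^{-6})$, since $\lambda(x)\lambda(y)\ell(x,y)^2$ is integrable on $\bD\times\bD$. Together with Proposition \ref{reg}, this proves \eqref{reduction} in both cases. The convergence in distribution and the convergence of the variance follow from \eqref{Ustat} and \eqref{varH}.

The kernel $h_f$ is continuous off the diagonal. If $z\in\bD$ and $f(z)\neq0$, then $h_f(z,z')\sim2f(z)\log(1/|z-z'|)$ as $z'\to z$, so $h_f\neq0$. The fourth cumulant $48\sum_j\mu_j^4$ of $\cX(f)$ is then positive, and $\cX(f)$ is not Gaussian.
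\end{proof}

\subsection{The sphere}

\begin{proof}[Proof of Theorem \ref{th-sphere}]
Consider a stereographic projection which maps a given hemisphere onto $\bD$. The images $z_k$ of the points $p_k$ have the density (S). In this chart, the function $G_{p_k}=\log|\cdot-p_k|$ becomes $\log|x-z_k|-\frac12\log(1+|x|^2)$ plus a constant. Hence $2\partial G_{p_k}=K(\cdot,z_k)$, and $V_n-U_n$ is constant.

The mean measure of the local maxima is rotation invariant, and it is finite by Remark \ref{rem-ex}. So almost surely there is no local maximum on a given great circle. Therefore $N_n$ is the sum of two variables of the form $M_n(1)$, one for each of two complementary hemispheres. We apply Theorems \ref{th-mean} and \ref{th-nclt} to each of them.

To compute $\omega$, note that $|K(x,z)|^2=\k(x)/|\tau_x(z)|^2$, where $\tau_x(z)=(z-x)/(1+\bar xz)$ preserves the law (S) and satisfies $|\tau_x'(x)|^2=\k(x)$. As $s\to0$,
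\[
\int_{|z|>s}|z|^{-2}\rho(z)dz=\int_{s^2}^\infty\frac{dt}{t(1+t)^2}=-\log s^2-1+o(1).
\]
Taking $s=r\sqrt{\k(x)}$ in \eqref{def-omega}, we get $\omega\equiv-1$. Thus
\[
\bE[N_n]=\frac{c_1n}{L}+\big(c_1+c_2+o(1)\big)\frac n{L^2}.
\]

By conformal invariance of the Dirichlet integral, the sum of the two kernels $h_1$ is
\[
h(p,p')=\frac1\pi\int_{\bS^2}\nabla G_p\cdot\nabla G_{p'}=-2\big(\log|p-p'|-\bE\log|p_1-p_2|\big),
\]
where we used that $\Delta G_p=2\pi\delta_p-\frac12$. The corresponding $U$-statistic is $\frac2n(\cE_n-\bE[\cE_n])$, so \eqref{reduction} gives the first assertion.

With respect to the uniform probability measure, $h$ is the kernel of $(-\Delta)^{-1}$ on functions of mean zero. Its nonzero eigenvalues are $1/(j(j+1))$, with multiplicity $2j+1$, for $j\geq1$. The sum of their squares is $\sum_j\big(j^{-2}-(j+1)^{-2}\big)=1$. The other two assertions now follow from \eqref{Ustat} and \eqref{varH}, applied to the kernel $h$.
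\end{proof}

\subsection{The critical lens}

\begin{proof}[Proof of Theorem \ref{th-lens}]
Let $\Phi(x)=\frac1n\sum_k(x-z_k)^{-1}-\bar x$ for $x\in\bC$. By Lemma \ref{sard}, all the zeros of $\Phi$ are nondegenerate almost surely. Let $P_n$ be the number of zeros where $\det D\Phi<0$. The winding number of $\Phi$ is $-1$ on a large circle and $-1$ around each pole. Hence $-1=-n+(I_n-P_n)-P_n$, that is,
\[
I_n=n-1+2P_n .
\]
On $\bD$ we have $\Phi=F/\sqrt n$. Therefore $P_n=M_n(1)+P_n'$, where $P_n'\leq5n$ counts the zeros with $\det D\Phi<0$ and $|x|\geq1$. We show that $P_n'$ is negligible.

Let $s=n^{-1/8}$. Where $\det D\Phi<0$, we have $|\det D\Phi|\leq1$. We apply \eqref{count} to $\sqrt n\,\Phi$ and use Lemma \ref{smallball}, as in the proof of Lemma \ref{bad}. This shows that the annulus $1-s<|x|<1+2s$ contributes $O(ns)$ to $\bE[P_n']$.

For $|x|\geq1+s$, we have $|\bar x-1/x|\geq s$ and
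\[
\Big|\frac1n\sum_{k=1}^n\frac1{x-z_k}-\frac1x\Big|\leq\sum_{m\geq1}(1+s)^{-m}\Big|\frac1n\sum_{k=1}^nz_k^m\Big| .
\]
The right-hand side does not depend on $x$, and its mean is at most $n^{-1/2}/s$. By Markov's inequality, $\Phi$ has a zero in this region with probability at most $n^{-1/4}$. Altogether $\bE[P_n']\les n^{7/8}$, and so $\|P_n'\|_2\les n^{15/16}$.

It remains to compute $\omega$ in case (L). The distances from $x$ to the unit circle in two opposite directions have product $1-|x|^2$. Integrating \eqref{def-omega} in polar coordinates around $x$, we get $\omega(x)=\log(1-|x|^2)-|x|^2$. Hence $\int_{\bD}\omega\rho\,dx=-3/2$, and the result follows from Theorems \ref{th-mean} and \ref{th-nclt}.
\end{proof}

\appendix

\section{Identities for Bessel functions}
\label{app}

We list here the classical formulas used above; see \cite{Watson44}. For $t>0$ and $\vartheta\in\bR$,
\begin{equation}
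\label{A1}
\frac1{2\pi}\int_0^{2\pi}e^{it\cos\theta}d\theta=J_0(t),\qquad
\frac1{2\pi}\int_0^{2\pi}\cos(\theta+\vartheta)e^{it\cos\theta}d\theta=iJ_1(t)\cos\vartheta .
\end{equation}
For $\nu=0,1,2$, we have $|J_\nu(t)|\les\min(t^\nu,t^{-1/2})$. Moreover, with the second formula valid as $s\to0$,
\begin{equation}
\label{A2}
\int_0^\infty\frac{1-J_0(t)}{t^2}dt=\int_0^\infty\frac{J_1(t)}tdt=1,\qquad
\int_s^\infty\frac{J_0(t)}tdt=\log\frac2s-\gamma+O(s^2).
\end{equation}
The Fourier transform of $w(s)=(1-|s|^2)_+$ on $\bC$ is
\begin{equation}
\label{A3}
\widehat w(\eta)=\int_{\bC}w(s)e^{-i\ip{\eta}{s}}ds=4\pi\frac{J_2(|\eta|)}{|\eta|^2}.
\end{equation}
Consequently, for any integrable radial function $p$,
\begin{equation}
\label{A4}
\frac1{(2\pi)^2}\int_{\bC}\widehat w(\eta)p(|\eta|)d\eta=2\int_0^\infty J_2(t)p(t)\frac{dt}t,
\qquad\mbox{and}\qquad
2\int_0^\infty e^{-t}J_2(t)\frac{dt}t=c_1 .
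\end{equation}
The last equality is the case $a=1$, $\nu=2$ of the formula
$\int_0^\infty e^{-at}J_\nu(t)t^{-1}dt=(\sqrt{1+a^2}-a)^\nu/\nu$.

\end{document}
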